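\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmV}{Theorem V}
\newtheorem{rmk}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\jj}{\mathbf{j}}

\title{Squarefree numbers in arithmetic progressions to arbitrarily large moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using Vojta's height inequality, a proof of which was recently announced, we count the squarefree numbers up to $X$ in any reduced class to any modulus $q\leq X$ with error $O(X^{\epsilon}(X/q)^{1/2})$. We also prove a density theorem for the classes where the error exceeds $(X/q)^{\sigma}$, $1/4\leq\sigma\leq1/2$, by means of an optimal mean value estimate for inverse squares modulo $q$.
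\end{abstract}
\maketitle

\section{Introduction}

Let $a$ and $q\geq1$ be coprime integers and let $X\geq0$. We write
\begin{equation}\label{E}
\sum_{\substack{n\leq X\\ n\equiv a\ (\mathrm{mod}\ q)}}\mu^2(n)=C(q)\frac Xq+E(X,q,a),\qquad C(q)=\prod_{p\nmid q}\left(1-\frac1{p^2}\right).
\end{equation}
The sum has about $X/q$ terms. The main problem is to bound $E(X,q,a)$ by a small power of this number, however large $q$ may be. A conjecture of Montgomery (see \cite{Croft}, and \cite{Nunes2} for the form given here) predicts that
\begin{equation}\label{Mont}
E(X,q,a)\ll_\epsilon X^\epsilon(X/q)^{1/4}\qquad(q\leq X).
\end{equation}
Hooley \cite{Hooley} obtained
\begin{equation}\label{Hoo}
E(X,q,a)\ll_\epsilon (X/q)^{1/2}+q^{1/2+\epsilon}.
\end{equation}
This has square-root strength for $q\leq X^{1/2}$ and is nontrivial for $q\leq X^{2/3-\epsilon}$. The exponent $2/3$ was raised to $25/36$ for squarefree $q$ by Nunes \cite{Nunes3}, and to $196/261$ for smooth squarefree $q$ by Mangerel \cite{Mangerel}. For general $q$, Heath-Brown \cite{HB} found a squarefree number $\ll q^{13/9+\epsilon}$ in every reduced class. In the parallel problem for intervals, Pandey \cite{Pandey} reaches lengths slightly below $X^{1/5}$.

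More is known in mean square over $a$. Nunes \cite{Nunes1} evaluated the variance asymptotically for $X^{31/41+\epsilon}\leq q\leq X^{1-\epsilon}$ and found the size predicted by \eqref{Mont}. Le Boudec \cite{LB} proved the corresponding upper bound for $q\geq X^{1/2}$. Gorodetsky, Matom\"aki, Radziwi\l\l{} and Rodgers \cite{GMRR} extended the asymptotic formula to primes $q\geq X^{5/11+\epsilon}$.

The introduction of \cite{Nunes1} expresses the belief that \eqref{E} is an asymptotic formula for each individual class as long as $q\leq X^{1-\epsilon}$. We show that, up to a factor $X^\epsilon$, the second term of \eqref{Hoo} can be removed altogether.

All our results rest on one deep input, Vojta's height inequality with truncated counting function. We state it as Theorem V in Section \ref{discussion}, where we also describe its status.

\begin{thm}\label{main}
Let $\epsilon>0$. Uniformly for $1\leq q\leq X$ and $(a,q)=1$, we have
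\begin{equation}\label{maineq}
E(X,q,a)\ll_\epsilon X^\epsilon(X/q)^{1/2}.
\end{equation}
More generally, for $0<Y\leq X$,
\begin{equation}\label{mainshort}
E(X,q,a)-E(X-Y,q,a)\ll_\epsilon X^\epsilon(1+Y/q)^{1/2}.
\end{equation}
\end{thm}

\begin{cor}\label{least}
The squarefree numbers have exponent of distribution $1$, with a power saving, to all moduli. In particular every reduced class modulo $q$ contains a positive squarefree number $\ll_\epsilon q^{1+\epsilon}$.
\end{cor}

Our second theorem concerns the exponents between $1/4$ and $1/2$. Let
$$
N(\sigma;X,q)=\#\{a\ (\mathrm{mod}\ q);\ (a,q)=1,\ |E(X,q,a)|>(X/q)^\sigma\}.
$$
The variance gives $N(\sigma;X,q)\ll q(X/q)^{1/2-2\sigma}$, which saves very little when $X/q$ is a small power of $X$. The following bound does not deteriorate as $q$ grows.

\begin{thm}\label{density}
Let $0<\epsilon\leq1$. Uniformly for $1\leq q\leq X^{1-\epsilon}$ and $1/4\leq\sigma\leq1/2$, we have
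\begin{equation}\label{densityeq}
N(\sigma;X,q)\ll_\epsilon X^{\theta(\sigma)+\epsilon},\qquad
\theta(\sigma)=\begin{cases}
2-4\sigma,&\text{if }\sigma\leq1/3,\\[1mm]
\dfrac{2-4\sigma}{2-3\sigma},&\text{if }\sigma\geq1/3.
\end{cases}
\end{equation}
\end{thm}

The function $\theta$ decreases from $1$ at Montgomery's exponent to $0$ at the exponent of Theorem \ref{main}. Since $\theta(1/2-\delta)\leq8\delta$, we obtain

\begin{cor}
Let $0<\delta\leq1/4$ and $q\leq X^{1-\epsilon}$. Then $|E(X,q,a)|\leq(X/q)^{1/2-\delta}$ for all but $O_\epsilon(X^{8\delta+\epsilon})$ reduced classes $a$ modulo $q$.
\end{cor}

\begin{rmk}
We do not prove \eqref{Mont}. An exponent below $1/2$ for every class was obtained in \cite{Nunes2} for primes $X^\epsilon\leq q\leq X^{1/2-\epsilon}$. To do this for $q$ close to $X$, our method would need a power saving in $\sum_{d\leq D}\mu(d)e(a\overline d^2/q)$ for every $a$, with $D$ a small power of $q$. We are not able to prove such a bound.
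\end{rmk}

\subsection{Discussion about Vojta's inequality}\label{discussion}

For a divisor $\Delta$ on a smooth projective variety over $\Q$, we denote by $\lambda_{\Delta,v}$ a system of local heights and by $h_\Delta=\sum_v\lambda_{\Delta,v}$ the associated height.

\begin{thmV}
Let $W$ be a smooth, projective, geometrically integral variety over $\Q$, with canonical divisor $K_W$. Let $\Delta$ be a reduced divisor with simple normal crossings, let $A$ be a big divisor and let $\epsilon>0$. There is a proper closed subset $Z\supset\Delta$ of $W$ such that, for all $P\in(W\setminus Z)(\Q)$,
$$
h_{K_W+\Delta}(P)\leq\sum_p\min\big(\lambda_{\Delta,p}(P),\log p\big)+\epsilon h_A(P)+O(1).
$$
\end{thmV}

This is the case of rational points over $\Q$ of \cite[Conjecture 2.3]{Vojta}. A proof, with a formalization in Lean, was announced by OpenAI in 2026 \cite{OAI}. The formal statement is discussed in \cite[Appendix A]{Manin} and \cite[Section 3.1]{Ten}. We quote the theorem without having checked its proof. A reader who does not yet regard it as established should read our results as consequences of Vojta's conjecture. Everything else that we use is classical.

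Theorem V contains the $abc$ conjecture, from which Granville \cite{Granville} deduced that the gaps between squarefree numbers are $O(X^\epsilon)$. His method, applied to blocks of a fixed number of consecutive terms of a progression, also leads to the last assertion of Corollary \ref{least}. We therefore do not count that assertion as a new consequence of $abc$. Blocks of fixed length give no power saving, however. To our knowledge, Theorems \ref{main} and \ref{density} had not been obtained even conditionally on Vojta's conjecture.

\subsection{A mean value for inverse squares}

The Fourier expansion of $E(X,q,a)$ involves the frequencies $j\overline d^2$ modulo $q$. Theorem \ref{density} will follow from

\begin{thm}\label{intermediate}
Let $r\geq1$ be an integer and let $\epsilon>0$. Uniformly for $1\leq q\leq X$, $1\leq J\leq D\leq X$ and complex numbers $|c_{j,d}|\leq1$, we have
\begin{equation}\label{intereq}
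\sum_{a\ (\mathrm{mod}\ q)}\Bigg|\sum_{1\leq|j|\leq J}\ \sum_{\substack{D<d\leq2D\\(d,q)=1}}c_{j,d}\,e\bigg(\frac{aj\overline d^2}{q}\bigg)\Bigg|^{2r}\ll_{r,\epsilon}X^\epsilon\left(q(JD)^r+(JD)^{2r}\right).
\end{equation}
\end{thm}

The two terms correspond to the diagonal and to $a=0$, and neither can be reduced in general. The method of Karatsuba (see \cite{BG} for an account and for improvements in the case of reciprocals) turns the underlying congruence into an equation, which requires $q\gg JD^{4r-2}$. We need the critical case, where $q$ is about $(JD)^r$.

Theorems \ref{main} and \ref{intermediate} come from a linearization principle, Proposition \ref{linear}. Roughly, a system of divisibility conditions has at most $X^\epsilon$ times as many solutions in a box as the system obtained by differentiating it at a suitable solution. For Theorem \ref{intermediate} we apply the principle both to the congruence and to a dual problem, and we multiply the two bounds.

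Several ideas behind this principle are borrowed. Wedge products of logarithmic forms are combined with Theorem V in \cite[Section 7]{Torus}. Our Lemma \ref{jacobian} is a variant in which the form depends on the place. The use of many points of one fibre to gain uniformity goes back to Caporaso, Harris and Mazur \cite{CHM}. Small arithmetic derivatives were related to $abc$ by Pasten \cite{Pasten}. Vojta's conjecture was applied to common divisors by Silverman \cite{Silverman} and to counting points by McKinnon \cite{McKinnon}.

\section{Notation}

We put $H=X/q$ and $\mathcal L=\log2X$. As usual $e(x)=e^{2\pi ix}$, $\overline d$ is the inverse of $d$ modulo $q$, $\|x\|$ is the distance from $x$ to $\Z$, and $d\sim D$ stands for $D<d\leq2D$. For a vector, $|x|$ is the maximum norm. The places of $\Q$ are denoted by $v$, with $|p|_p=1/p$, and $h(P)$ is the logarithmic height of an affine rational point.

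In estimates, $\epsilon$ is arbitrarily small and may change from line to line, except in Section \ref{proof-density}. We may always assume that $X$ is large.

\section{Initial steps}

We insert $\mu^2(n)=\sum_{d^2\mid n}\mu(d)$ in \eqref{E} and use $C(q)=\sum_{(d,q)=1}\mu(d)d^{-2}$. This gives
\begin{equation}\label{expand}
E(X,q,a)=\sum_{(d,q)=1}\mu(d)\mathcal E_d(a),\qquad
\mathcal E_d(a)=\#\{1\leq n\leq X/d^2;\ n\equiv a\overline d^2\ (\mathrm{mod}\ q)\}-\frac H{d^2}.
\end{equation}
Let $\beta_d$ be the fractional part of $H/d^2$, and let $\chi_d$ be the indicator function of the arc $(0,\beta_d]$ in $\mathbb R/\Z$. Then
\begin{equation}\label{arc}
\mathcal E_d(a)=\chi_d\big(a\overline d^2/q\big)-\beta_d.
\end{equation}
For $y\geq1$, let $E_{\leq y}(X,q,a)$ and $E_{>y}(X,q,a)$ be the parts of \eqref{expand} with $d\leq y$ and $d>y$. By \eqref{arc},
\begin{equation}\label{small}
|E_{\leq y}(X,q,a)|\leq y.
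\end{equation}
The difficulty with $E_{>y}$ is that $d$ runs up to $X^{1/2}$, which can be much larger than $H$.

\section{Preparation results}

\subsection{An inequality for Jacobians}

Let $V$ be an integral closed subvariety of an affine space over $\Q$, of dimension $e\geq1$, with $V(\Q)$ Zariski dense. Let $g_1,\dots,g_m$ be nonzero regular functions on $V$ and let $\omega$ be a nonzero rational $e$-form. For an $e$-tuple $I$ of indices, define $A_I\in\Q(V)$ by
$$
\bigwedge_{i\in I}\frac{dg_i}{g_i}=A_I\,\omega.
$$

\begin{lem}\label{jacobian}
There are a proper closed subset $Z\subset V$ and a constant $c$ with the following property. Let $P\in(V\setminus Z)(\Q)$, and for each place $v$ let $I_v$ be any tuple with $A_{I_v}\neq0$. Let $S$ be the set of primes $p$ such that $|g_i(P)|_p\neq1$ for some $i\in I_p$. Then
$$
\sum_v\log|A_{I_v}(P)|_v\leq\sum_{p\in S}\log p+h(P)+c.
$$
\end{lem}

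\begin{proof}
Since $V(\Q)$ is dense, $V$ is geometrically integral. Choose a resolution $W$ of its projective closure such that each $g_i$ defines a morphism $W\to\mathbb P^1$, and such that the union $\Delta$ of the supports of the divisors of the $g_i$ has simple normal crossings. We include in $Z$ the locus over which the resolution is not an isomorphism, together with the zeros and poles of $\omega$, of the $g_i$ and of the nonzero $A_I$.

Let $\Delta_I\leq\Delta$ be the reduced union of the supports of the divisors of the $g_i$ with $i\in I$, and take $K_W=\operatorname{div}\omega$. At the generic point of a prime divisor with local equation $\pi$, the form $dg_i/g_i$ is the sum of $\operatorname{ord}_\pi(g_i)\,d\pi/\pi$ and a regular form. So $A_I\omega$ has at most simple poles, all of them on $\Delta_I$. In other words, $\operatorname{div}A_I+K_W+\Delta_I\geq0$.

Choose a finite set of places $S_0\ni\infty$ outside which $W$ has a smooth projective model. We may assume that the $g_i$ extend to morphisms of this model, and that the divisors of the $g_i$ and of the nonzero $A_I$ have no vertical components. For $p\notin S_0$ we define the local heights by intersection numbers on the model. Then
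\begin{equation}\label{local1}
\log|A_I(P)|_v\leq\lambda_{K_W,v}(P)+\lambda_{\Delta_I,v}(P)+c_v,
\end{equation}
with $c_v=0$ for $v\notin S_0$. We claim that, for $p\notin S_0$,
\begin{equation}\label{local2}
\lambda_{\Delta_{I_p},p}(P)\leq\lambda_{\Delta,p}(P)-\min\big(\lambda_{\Delta,p}(P),\log p\big)+\mathbf 1_{p\in S}\log p.
\end{equation}
For $p\in S$ this follows from $\Delta_{I_p}\leq\Delta$. For $p\notin S$, no $g_i(P)$ with $i\in I_p$ reduces to $0$ or $\infty$, so the left-hand side vanishes and the right-hand side is nonnegative. At the places of $S_0$ we use $\lambda_{\Delta_I,v}\leq\lambda_{\Delta,v}+O(1)$.

Summing \eqref{local1} and \eqref{local2}, we obtain
$$
\sum_v\log|A_{I_v}(P)|_v\leq h_{K_W+\Delta}(P)-\sum_p\min\big(\lambda_{\Delta,p}(P),\log p\big)+\sum_{p\in S}\log p+O(1).
$$
It remains to apply Theorem V with $\epsilon=1$ and with $A$ the pullback of a hyperplane.
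\end{proof}

\subsection{Small tangent vectors}

Fix a finite set $\G\subset\Z[t_1,\dots,t_l,x_1,\dots,x_n]$. We regard $t$ as a parameter, and we write $\partial_\tau g=\sum_i\tau_i\,\partial g/\partial x_i$. Given an integer $Q\geq1$, put
$$
N^\flat=|N|\prod_{p\mid N,\ p\nmid Q}p^{-1}\qquad(N\in\Z,\ N\neq0).
$$
We shall use the implications
\begin{equation}\label{flat}
Q\mid N\ \Rightarrow\ Q\mid N^\flat,\qquad d^m\mid N\ \Rightarrow\ d^{m-1}\mid N^\flat.
\end{equation}
For $t\in\Z^l$ and $x\in\Z^n$, define the lattice
$$
\Lambda(x)=\{\tau\in\Z^n;\ g(t,x)^\flat\mid\partial_\tau g(t,x)\text{ for all }g\in\G\text{ with }g(t,x)\neq0\}.
$$
It depends also on $\G$, $t$ and $Q$.

\begin{prop}\label{tangent}
For every $\epsilon>0$ there is a constant $K=K(\G,\epsilon)$ such that, whenever $|t|\leq X$ and $Q\leq X$, all but at most $K$ points $x\in\Z^n$ with $|x|\leq X$ admit a nonzero vector $\tau\in\Lambda(x)$ with
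$$
|\tau_i|\leq X^\epsilon|x_i|\qquad(1\leq i\leq n).
$$
\end{prop}

\begin{proof}
Enlarging $\G$ only shrinks $\Lambda(x)$, so we assume that $x_1,\dots,x_n\in\G$. Suppose the statement is false. Then for each $\nu\geq1$ there are $X_\nu,t_\nu,Q_\nu$ for which the set $B_\nu$ of exceptional points has at least $\nu$ elements. In particular $X_\nu\to\infty$. Fix an integer $R>(l+2)/\epsilon$.

\emph{Step 1: the variety.} Fix a nonprincipal ultrafilter on the positive integers, and let $\Q^*$ be the corresponding ultrapower of $\Q$. The words ``almost all $\nu$'' refer to this ultrafilter. Let $t\in(\Q^*)^l$ be the class of $(t_\nu)$, and let $B^*\subset(\Q^*)^n$ be the ultraproduct of the $B_\nu$.

The set $B^*$ is uncountable, because the sequences formed by the $\lceil s\nu\rceil$-th elements of the $B_\nu$ have distinct classes for distinct $s\in(0,1)$. Only countably many points are algebraic over a countable field. We can therefore choose $x^{(1)},\dots,x^{(R)}\in B^*$ such that, in the tower
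$$
F_0=\Q(t),\qquad F_k=F_{k-1}(x^{(k)}),
$$
each extension $F_k/F_{k-1}$ has transcendence degree $e_k\geq1$.

Let $P=(t,x^{(1)},\dots,x^{(R)})$, represented by integer points $P_\nu$ with $x^{(k)}_\nu\in B_\nu$. Let $V$ be the variety defined by all polynomial relations over $\Q$ satisfied by $P$. Its function field is $F_R$. A polynomial vanishes at $P$ if and only if it vanishes at almost all $P_\nu$. Hence almost all $P_\nu$ lie on $V$ and avoid any given proper closed subset. In particular $V(\Q)$ is dense.

\emph{Step 2: the Jacobians.} Reorder the parameters so that $t_1,\dots,t_{e_0}$ is a transcendence basis of $F_0$ over $\Q$. Among the coordinates of $x^{(k)}$, choose a transcendence basis $y_{k,1},\dots,y_{k,e_k}$ of $F_k/F_{k-1}$. The derivations $\partial/\partial y_{k,b}$ of $F_k$ over $F_{k-1}$ give an $n\times e_k$ matrix
$$
M_k=\big(\partial x^{(k)}_i/\partial y_{k,b}\big)_{i,b},
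$$
which contains an identity matrix of size $e_k$. Let $\G_k$ be the set of $g\in\G$ with $g(t,x^{(k)})\neq0$. For an $e_k$-tuple $I$ from $\G_k$, let $A_{k,I}\in F_k$ be the determinant of the linear forms
\begin{equation}\label{forms}
z\longmapsto\frac{\partial_{M_kz}\,g(t,x^{(k)})}{g(t,x^{(k)})}\qquad(g\in I).
\end{equation}
Put $\omega=\bigwedge_{i\leq e_0}dt_i/t_i\wedge\bigwedge_{k,b}dy_{k,b}$. The differentials of the elements of $F_{k-1}$ are combinations of the $dt_i$ and of the $dy_{k',b}$ with $k'<k$. The Jacobian matrix is thus block triangular, and for any tuples $I_1,\dots,I_R$ we have
\begin{equation}\label{triangular}
\bigwedge_{i\leq e_0}\frac{dt_i}{t_i}\wedge\bigwedge_{k\leq R}\ \bigwedge_{g\in I_k}\frac{dg(t,x^{(k)})}{g(t,x^{(k)})}=\bigg(\prod_{k\leq R}A_{k,I_k}\bigg)\omega.
\end{equation}

We use Lemma \ref{jacobian} with the functions $t_i$ $(i\leq e_0)$ and $g(t,x^{(k)})$ $(g\in\G_k)$. For almost all $\nu$, the point $P_\nu$ avoids the exceptional set and the $M_k$ are defined at $P_\nu$. Moreover each $g(t,x^{(k)})$ and each $A_{k,I}$ vanishes at $P_\nu$ exactly when it is zero in $F_R$. We take such a $\nu$, evaluate everything at $P_\nu$, and drop $\nu$ from the notation. The implied constants below do not depend on $\nu$.

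\emph{Step 3: geometry of numbers.} For each $k$, consider on $\Q^{e_k}$ the linear forms
$$
f_g(z)=\frac{\partial_{M_kz}\,g(t,x^{(k)})}{g(t,x^{(k)})^\flat}\qquad(g\in\G_k).
$$
They span the dual space, because the $y_{k,b}$ are nonzero coordinates of $x^{(k)}$. Let $\Gamma_k$ be the lattice on which they all take integer values. If $x_i\in\G_k$, the $i$-th coordinate of $M_kz$ is an integer for $z\in\Gamma_k$. If $x_i\notin\G_k$, the $i$-th row of $M_k$ is zero. Therefore $M_k$ maps $\Gamma_k$ injectively into $\Lambda(x^{(k)})$.

The dual of $\Gamma_k$ is generated by the $f_g$, so its covolume is the greatest common divisor of their maximal minors. It follows that
\begin{equation}\label{covol}
\operatorname{covol}\Gamma_k=\prod_p\max_I\big|\det(f_g)_{g\in I}\big|_p=\prod_p\max_I\,|A_{k,I}|_p\,p^{-m_{k,p}(I)}.
\end{equation}
Here $m_{k,p}(I)$ is $0$ if $p\mid Q$, and otherwise it is the number of $g\in I$ with $p\mid g(t,x^{(k)})$.

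Let $I_{k,p}$ attain the maximum in \eqref{covol}, and let $I_{k,\infty}$ maximize $|A_{k,I}|$. At the place $v$ we choose the form \eqref{triangular} attached to $I_{1,v},\dots,I_{R,v}$. A prime in the set $S$ of Lemma \ref{jacobian} either divides $Qt_1\cdots t_{e_0}$ or satisfies $m_{k,p}(I_{k,p})\geq1$ for some $k$. The primes of the first kind contribute at most $(l+1)\log X$. Those of the second kind are compensated by the powers of $p$ in \eqref{covol}. Since $h(P)\leq\log X$, the lemma gives
$$
\prod_{k\leq R}|A_{k,I_{k,\infty}}|\operatorname{covol}\Gamma_k\ll X^{l+2}.
$$

One of the factors is thus $\ll X^{(l+2)/R}$. For this $k$, Minkowski's theorem on linear forms gives a nonzero $z\in\Gamma_k$ at which the forms \eqref{forms} with $g\in I_{k,\infty}$ are all $\ll X^{(l+2)/R}$. By Cramer's rule and the maximality of $I_{k,\infty}$, the form \eqref{forms} attached to any $g\in\G_k$ is a combination of these with coefficients of modulus at most $1$. Taking $g=x_i$, we see that the nonzero vector $\tau=M_kz\in\Lambda(x^{(k)})$ satisfies
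$$
|\tau_i|\ll X^{(l+2)/R}|x_i^{(k)}|\qquad(1\leq i\leq n).
$$
For large $\nu$ this contradicts the fact that $x^{(k)}$ is exceptional.
\end{proof}

\subsection{The linearization principle}

We now turn Proposition \ref{tangent} into a counting result by imposing one random linear congruence.

\begin{prop}\label{linear}
Fix $\G$, $A\geq1$ and $\epsilon>0$. Let $|t|\leq X^A$, $Q\leq X^A$ and $\B=\prod_{i\leq n}[-L_i,L_i]$ with $1\leq L_i\leq X^A$. Every nonempty set $B\subset\Z^n\cap\B$ satisfies
$$
\#B\ll_{\G,A,\epsilon}X^\epsilon\max_{x\in B}\#\big(\Lambda(x)\cap\B\big).
$$
\end{prop}

\begin{proof}
Put $\eta=\epsilon/(n+1)$ and $N=\max_{x\in B}\#(\Lambda(x)\cap X^\eta\B)$. By Lemma \ref{minima}, dilating $\B$ by $X^\eta$ multiplies the number of lattice points by $O(X^{n\eta})$. It is therefore enough to show that $\#B\ll X^\eta N$.

Let $\Pi(x)$ be the product of the nonzero numbers $g(t,x)$, $g\in\G$. It has $O(1)$ prime factors larger than $X^\eta$. Hence there is a prime $\ell\sim2X^\eta N$ such that $\ell\nmid\Pi(x)$ for at least half of the points $x\in B$.

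For such an $x$, no nonzero vector of $\Lambda(x)\cap X^\eta\B$ is of the form $\ell\tau$ with $\tau\in\Z^n$. Otherwise $\tau\in\Lambda(x)$, since $\Pi(x)\Z^n\subset\Lambda(x)$, and then $\tau,2\tau,\dots,\ell\tau$ would be more than $N$ points of $\Lambda(x)\cap X^\eta\B$. So for $c$ chosen uniformly in $\{0,\dots,\ell-1\}^n$, the condition
\begin{equation}\label{hash}
c\cdot\tau\not\equiv0\ (\mathrm{mod}\ \ell)\quad\text{for all nonzero }\tau\in\Lambda(x)\cap X^\eta\B
\end{equation}
holds with probability at least $1-N/\ell\geq1/2$.

We fix $c$ such that \eqref{hash} holds for at least $\#B/4$ points. At least $\#B/(4\ell)$ of them satisfy $\ell\mid c\cdot x+c_0$ for the same integer $c_0$. We may take $c_0\leq X^{O(1)}$ so large that $c\cdot x+c_0>0$ on $\B$.

Now add the polynomial $c\cdot x+c_0$ to $\G$, with $c$ and $c_0$ as new parameters, and replace $Q$ by $Q\ell$. By \eqref{flat}, the new lattice at each of our points is contained in $\{\tau\in\Lambda(x);\ \ell\mid c\cdot\tau\}$. By \eqref{hash} it has no nonzero vector in $X^\eta\B$. All the data are bounded by $X^{A'}$ for a constant $A'$. Proposition \ref{tangent}, applied with $X^{A'}$ and $\eta/A'$, now gives $\#B/(4\ell)\ll1$.
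\end{proof}

\section{Bounding $E_{>y}(X,q,a)$}

\begin{lem}\label{squares}
Let $b$ be an integer with $|b|\leq X^A$, and let $1\leq q,K\leq X^A$ and $y\geq1$. The number of pairs of integers $(k,d)$ with
$$
|k|\leq K,\qquad d>y,\qquad(d,q)=1,\qquad b+kq\neq0,\qquad d^2\mid b+kq
$$
is $\ll_{A,\epsilon}X^\epsilon(1+K/y)$.
\end{lem}

\begin{proof}
Let $B$ be the set of $k$ that occur. We apply Proposition \ref{linear} with $\G=\{t_1+t_2x\}$, $t=(b,q)$, $Q=1$ and $\B=[-K,K]$. If $(k,d)$ is one of the pairs and $\tau\in\Lambda(k)$, then $d\mid q\tau$ by \eqref{flat}, so $d\mid\tau$. Hence $\#B\ll X^\epsilon(1+K/y)$. By the divisor bound, each $k$ occurs in $O(X^\epsilon)$ pairs.
\end{proof}

The positive terms of our progression up to $X$ have the form $b+kq$ with $1\leq b\leq q$ and $0\leq k\leq H$. As $\sum_{d>y}H/d^2\ll H/y$, the lemma gives
\begin{equation}\label{large}
E_{>y}(X,q,a)\ll_\epsilon X^\epsilon(1+H/y)\qquad(q\leq X,\ y\geq1).
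\end{equation}

\section{Proof of Theorem \ref{main}}

The bound \eqref{maineq} follows from \eqref{small} and \eqref{large} with $y=H^{1/2}$.

For \eqref{mainshort} we take $K=1+Y/q$ and $y=K^{1/2}$. The terms of the progression in $(X-Y,X]$ have the form $b+kq$ with $0\leq k\leq K$, where $b$ is the first of them. By Lemma \ref{squares},
$$
E_{>y}(X,q,a)-E_{>y}(X-Y,q,a)\ll X^\epsilon(1+K/y)+\sum_{d>y}\frac Y{qd^2}\ll X^\epsilon K^{1/2}.
$$
By \eqref{small}, the terms with $d\leq y$ contribute at most $2K^{1/2}$. This proves the theorem. Corollary \ref{least} follows, since $C(q)\geq6/\pi^2$.

\section{Proof of Theorem \ref{intermediate}}

In this section we put $U=JD$ and $s=2r$. The implied constants depend on $r$ and $\epsilon$. Let $T(q)$ be the number of solutions $(\jj,\dd)$ of
\begin{equation}\label{cong}
\sum_{i\leq s}j_i\overline{d_i}^2\equiv0\ (\mathrm{mod}\ q),\qquad1\leq|j_i|\leq J,\quad d_i\sim D,\quad(d_i,j_iq)=1.
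\end{equation}
The main step is the following

\begin{prop}\label{energy}
If $1\leq J\leq D\leq X$ and $U^r\leq q\leq X^{2r+2}$, then $T(q)\ll X^\epsilon U^r$.
\end{prop}

Below, $\dd$ runs over the $s$-tuples with $d_i\sim D$ and $(d_i,q)=1$. For $m\in\{2,3\}$ and $Y\geq1$ we define
\begin{align*}
\Phi_m(\dd;Y)&=\#\Big\{u\in\Z^s;\ |u|\leq Y,\ \sum_iu_i\overline{d_i}^m\equiv0\ (\mathrm{mod}\ q)\Big\},\\
R_m(\dd;Y)&=\#\Big\{0\leq b<q;\ \big\|b\overline{d_i}^m/q\big\|\leq1/Y\text{ for all }i\Big\}.
\end{align*}
By Lemma \ref{duality},
\begin{equation}\label{PhiR}
\Phi_m(\dd;Y)\asymp\frac{Y^s}qR_m(\dd;Y).
\end{equation}
A given $\dd$ occurs in at most $\Phi_2(\dd;J)$ solutions of \eqref{cong}. Let $C_0$ be a large constant depending on $r$. We call $\dd$ \emph{rich} if $\Phi_2(\dd;J)>C_0J^r$, and \emph{poor} otherwise.

\subsection{The rich tuples}

Let $1\leq\kappa_1\leq\dots\leq\kappa_s$ be the successive minima, for the maximum norm, of the lattice counted by $\Phi_2(\dd;\cdot)$. By Lemma \ref{minima}, $\Phi_2(\dd;Y)\asymp\prod_i(1+Y/\kappa_i)$. If $\dd$ is rich and $C_0$ is large, more than $r$ of the minima are at most $J$. Since $J\leq D$ and $q\geq D^r$, we deduce
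\begin{equation}\label{growth}
\Phi_2(\dd;D)\gg(D/J)^r\Phi_2(\dd;J)\geq C_0D^r\geq C_0D^s/q.
\end{equation}
For $C_0$ large, \eqref{PhiR} then shows that $R_2(\dd;D)\geq2$. So at least half of the integers $b$ counted by $R_2(\dd;D)$ are nonzero.

Fix $0<b<q$. If $d\sim D$ and $\|b\overline d^2/q\|\leq1/D$, then $b+kq=nd^2$ with $|n|\leq q/D$ and $|k|\leq1+4D$. By Lemma \ref{squares} there are $O(X^\epsilon)$ such $d$. Hence $b$ is counted for $O(X^\epsilon)$ tuples $\dd$, and
$$
\sum_{\dd\text{ rich}}R_2(\dd;D)\ll X^\epsilon q.
$$
Together with \eqref{PhiR} and \eqref{growth}, this gives
\begin{equation}\label{rich}
\sum_{\dd\text{ rich}}\Phi_2(\dd;J)\ll\Big(\frac JD\Big)^r\frac{D^s}q\,X^\epsilon q=X^\epsilon U^r.
\end{equation}

\subsection{The poor tuples}

Let $R\leq q$ be a power of $2$. Let $\mathcal D$ be the set of poor tuples with $R\leq R_3(\dd;U)<2R$, and let $B$ be the set of solutions of \eqref{cong} with $\dd\in\mathcal D$. We bound $\#B$ in two ways.

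\begin{lem}\label{first}
We have $\#B\ll X^\epsilon U^sR/q$.
\end{lem}

\begin{proof}
Let $F(\jj,\dd)=\sum_ij_i\prod_{k\neq i}d_k^2$, and let $\B$ be the box $|j_i|\leq J$, $|d_i|\leq2D$. Choose a multiple $t\leq X^{O(1)}$ of $q$ such that $F+t>0$ on $\B$. We apply Proposition \ref{linear} with $\G=\{F+t\}$ and $Q=q$.

Let $(\jj,\dd)\in B$ and $\tau=(\jj',\dd')\in\Lambda(\jj,\dd)\cap\B$. By \eqref{flat}, $q$ divides both $F$ and $\partial_\tau F$ at $(\jj,\dd)$. The $d_i$ are invertible modulo $q$, so the derivative of $F/(d_1\cdots d_s)^2=\sum_ij_i/d_i^2$ in the direction $\tau$ also vanishes modulo $q$. This means that
$$
\sum_iu_i\overline{d_i}^3\equiv0\ (\mathrm{mod}\ q),\qquad u_i=j_i'd_i-2j_id_i'.
$$
Here $|u_i|\leq6U$. Since $(d_i,2j_i)\leq2$, the value of $u_i$ determines $d_i'$ modulo $d_i$ or $d_i/2$, and so it leaves $O(1)$ choices for $(j_i',d_i')$. Therefore
$$
\#\big(\Lambda(\jj,\dd)\cap\B\big)\ll\Phi_3(\dd;6U)\ll\frac{U^s}qR_3(\dd;U)\ll\frac{U^sR}q,
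$$
and the lemma follows.
\end{proof}

\begin{lem}\label{second}
If $R\geq2$, then $\#B\ll X^\epsilon q/R$.
\end{lem}

\begin{proof}
There are at least $\frac12R\,\#\mathcal D$ pairs $(\dd,b)$ such that $\dd\in\mathcal D$ and $b\neq0$ is counted by $R_3(\dd;U)$. For each pair we can choose integers $k_1,\dots,k_s$ with
$$
d_i^3\mid b+k_iq,\qquad|k_i|\leq1+8D^3/U\leq K:=9D^2/J.
$$
Let $B'$ be the set of the points $(b,k_1,\dots,k_s)$ so obtained. The numbers $b+k_iq$ are nonzero, so each point comes from $O(X^\epsilon)$ pairs. Thus
\begin{equation}\label{dualset}
R\,\#\mathcal D\ll X^\epsilon\#B'.
\end{equation}

We apply Proposition \ref{linear} to $B'$, with the polynomials $b+k_it$ $(i\leq s)$, with $t=q$, $Q=1$, and with the box $|b|\leq q$, $|k_i|\leq K$. Take a point of $B'$ coming from $\dd$, and let $(b',k_1',\dots,k_s')$ be a vector of its lattice lying in the box. By \eqref{flat},
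$$
b'+k_i'q=n_id_i^2\quad\text{with }n_i\in\Z,\qquad|n_i|\leq\frac{(1+K)q}{D^2}\leq\frac{18q}J.
$$
So the class of $b'$ modulo $q$ is counted by $R_2(\dd;J')$, where $J'=\max(1,J/18)$. Given $b'$, each $k_i'$ is determined modulo $d_i^2$, and it has $O(1)$ values because $K\ll D^2$. As $\dd$ is poor, \eqref{PhiR} shows that the number of vectors is
$$
\ll R_2(\dd;J')\ll\frac q{J^s}\Phi_2(\dd;J)\ll\frac q{J^r}.
$$
Hence $\#B'\ll X^\epsilon q/J^r$. Using once more that the tuples are poor, we have $\#B\ll J^r\#\mathcal D$, and \eqref{dualset} completes the proof.
\end{proof}

If $R=1$, Lemma \ref{first} and the hypothesis $q\geq U^r$ give $\#B\ll X^\epsilon U^r$. If $R\geq2$, the product of the two lemmas gives $(\#B)^2\ll X^\epsilon U^{2r}$. We sum over the $O(\mathcal L)$ values of $R$ and add \eqref{rich}. This proves Proposition \ref{energy}.

\subsection{Removing the restrictions}

We first show that, for every $q\leq X$,
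\begin{equation}\label{allq}
T(q)\ll X^\epsilon\big(U^r+U^{2r}/q\big).
\end{equation}
We may assume that $q<U^r$. Let $\rho_q(b)$ be the number of $r$-tuples of pairs $(j_i,d_i)$, subject to the conditions in \eqref{cong}, with $\sum_{i\leq r}j_i\overline{d_i}^2\equiv b\ (\mathrm{mod}\ q)$. By the symmetry $j_i\mapsto-j_i$, we have $T(q)=\sum_b\rho_q(b)^2$.

Let $0<\eta<1$, and let $\mathcal P$ be a set of $\lfloor2r/\eta\rfloor+1$ primes $\ell\sim X^\eta U^r/q$. Since $d_1\cdots d_r\leq X^{2r}$, each such product is coprime to some $\ell\in\mathcal P$. Thus
$$
\rho_q(b)\leq\sum_{\ell\in\mathcal P}\ \sum_{\substack{b'\ (\mathrm{mod}\ q\ell)\\ b'\equiv b\ (\mathrm{mod}\ q)}}\rho_{q\ell}(b').
$$
Cauchy's inequality and Proposition \ref{energy} give $T(q)\ll_\eta\sum_{\ell\in\mathcal P}\ell\,T(q\ell)\ll X^{\eta+\epsilon}U^{2r}/q$. This proves \eqref{allq}.

Finally we split the inner sum of \eqref{intereq} according to $g=(j,d)\leq J$, which is coprime to $q$. If $j=gj_1$ and $d=gd_1$, then $j\overline d^2\equiv\overline g\,j_1\overline{d_1}^2$. By orthogonality, and by \eqref{allq} with $J/g$ and $D/g$ in place of $J$ and $D$, the part with a given $g$ has $\ell^{2r}$-norm in $a$ at most
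$$
O\Big(X^\epsilon\big(q^{1/2r}U^{1/2}g^{-1}+Ug^{-2}\big)\Big).
$$
Summing over $g$ by Minkowski's inequality, we obtain Theorem \ref{intermediate}.

\section{Proof of Theorem \ref{density}}\label{proof-density}

We fix $\epsilon$, and we put $\eta=\epsilon^2/14$, $\theta=\theta(\sigma)$ and $V=H^\sigma\geq X^{\epsilon/4}$. By \eqref{small}, the terms of \eqref{expand} with $d\leq V/4$ contribute at most $V/4$. By \eqref{large}, those with $d>X^\eta H/V$ contribute $\ll X^{\eta/2}(1+X^{-\eta}V)=o(V)$. We divide the remaining terms into $O(\mathcal L)$ blocks $d\sim D$, the last one possibly incomplete, where
\begin{equation}\label{rangeD}
V/4\leq D\leq X^\eta H/V.
\end{equation}

For a given block let $J_0=\lfloor X^\eta D/V\rfloor$, so that $1\leq J_0\leq D\leq X$. Selberg's construction \cite[Chapter 1]{Montgomery} gives trigonometric polynomials $\chi_d^-\leq\chi_d\leq\chi_d^+$ of degree at most $J_0$. Their constant terms are $\beta_d\pm1/(J_0+1)$, and for $j\neq0$ their $j$-th coefficients have modulus at most $1/(J_0+1)+\min(\beta_d,1/|j|)$.

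We insert them in \eqref{arc}, choosing the sign according to $\mu(d)$, to bound the block from above and from below. The constant terms contribute $O(D/J_0)=O(X^{-\eta}V)$. We split the other terms dyadically in $j$. We obtain $O(\mathcal L^2)$ sums
$$
\mathcal S(a)=\sum_{J/2<|j|\leq J}\ \sum_{\substack{d\sim D\\(d,q)=1}}c_{j,d}\,e\bigg(\frac{aj\overline d^2}q\bigg),\qquad c_{j,d}\ll\gamma:=\frac1{J_0}+\min\Big(\frac H{D^2},\frac1J\Big),
$$
with $1\leq J\leq J_0$ and with coefficients independent of $a$. If $|E(X,q,a)|>V$, one of these sums satisfies $|\mathcal S(a)|\gg V\mathcal L^{-2}$.

Put $L=\min(D,H/D)$. By \eqref{rangeD} we have $D/J_0\ll X^{-\eta}V\ll L$. Hence $\gamma JD\ll D$ and $\gamma^2JD\ll L$, and Theorem \ref{intermediate} gives
$$
\sum_{a\ (\mathrm{mod}\ q)}|\mathcal S(a)|^{2r}\ll_{r,\epsilon}X^\eta\big(qL^r+D^{2r}\big).
$$
We take for $r$ the least positive integer with $(D^2/L)^r\geq q$. Since $D^2/L\geq D\geq X^{\epsilon/5}$, we have $r\leq6/\epsilon$. With this choice,
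\begin{equation}\label{markov}
\#\{a\ (\mathrm{mod}\ q);\ |\mathcal S(a)|\gg V\mathcal L^{-2}\}\ll_\epsilon X^\eta\mathcal L^{4r}(D/V)^{2r}.
\end{equation}

To estimate the last factor, we observe that
\begin{equation}\label{exponents}
2\delta-2\sigma\leq\theta\max(\delta,3\delta-1)\qquad(0\leq\delta\leq1-\sigma).
\end{equation}
Both sides are linear on $[0,1/2]$ and on $[1/2,1-\sigma]$, so it is enough to check the endpoints. The inequality is clear at $\delta=0$. At $\delta=1/2$ and $\delta=1-\sigma$ it reads $\theta\geq2-4\sigma$ and $\theta\geq(2-4\sigma)/(2-3\sigma)$, and $\theta$ is the larger of these two numbers.

If $D=H^\delta$, then $D^2/L=H^{\max(\delta,3\delta-1)}$, which increases with $D$. Thus \eqref{rangeD} and \eqref{exponents} give
$$
(D/V)^2\leq X^{2\eta}(D^2/L)^\theta,\qquad(D/V)^2\leq X^{2\eta}H^{2-4\sigma}\leq X^{2\eta}H^\theta.
$$
We use the first inequality $r-1$ times and the second once. Since $(D^2/L)^{r-1}\leq q$, we find
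$$
(D/V)^{2r}\leq X^{2r\eta}q^\theta H^\theta=X^{\theta+2r\eta}.
$$
Inserting this in \eqref{markov} and adding over the $O(\mathcal L^2)$ sums, we conclude that
$$
N(\sigma;X,q)\ll_\epsilon X^{\theta+(12/\epsilon+2)\eta}\leq X^{\theta+\epsilon}.
$$
This is \eqref{densityeq}.

\section{Appendix}

We collect the two standard facts about lattices that were used above.

\subsection{Lattice points in boxes}

\begin{lem}\label{minima}
Let $\Lambda\subset\mathbb R^n$ be a lattice of full rank, with successive minima $\kappa_1,\dots,\kappa_n$ with respect to a box $\B$ centred at the origin. For $Y>0$,
$$
\#(\Lambda\cap Y\B)\asymp_n\prod_{i\leq n}\Big(1+\frac Y{\kappa_i}\Big).
$$
\end{lem}

\begin{proof}
For the upper bound see \cite{BHW}. For the lower bound, take independent vectors $v_i\in\Lambda\cap\kappa_i\B$. The points $\sum_im_iv_i$ with integers $|m_i|\leq Y/(n\kappa_i)$ are distinct and lie in $Y\B$.
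\end{proof}

\subsection{Linear congruences}

\begin{lem}\label{duality}
For integers $\alpha_1,\dots,\alpha_s$ and $q\geq1$, and for $Y\geq1$,
$$
\#\Big\{u\in\Z^s;\ |u|\leq Y,\ q\mid\sum_iu_i\alpha_i\Big\}\asymp_s\frac{Y^s}q\#\Big\{b\ (\mathrm{mod}\ q);\ \|b\alpha_i/q\|\leq1/Y\text{ for all }i\Big\}.
$$
\end{lem}

\begin{proof}
Let $w(x)=\max(0,1-2|x|)$. Its Fourier transform $\widehat w$ is nonnegative, decays quadratically, and is at least $2/\pi^2$ on $[-1,1]$. For $f=w$ or $f=\widehat w$, orthogonality and Poisson summation give
$$
\sum_{\substack{u\in\Z^s\\ q\mid\sum u_i\alpha_i}}\prod_{i\leq s}f(u_i/Y)=\frac{Y^s}q\sum_{b\ (\mathrm{mod}\ q)}\ \prod_{i\leq s}\sum_{k\in\Z}\widehat f\big(Y(k-b\alpha_i/q)\big).
$$
The choice $f=\widehat w$ gives the upper bound, and the choice $f=w$ gives the lower bound.
\end{proof}

\end{document}
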